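\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tL}{\widetilde{L}}

\begin{document}

\title[Multibracketed Lie algebras and Schur positivity]{Multibracketed Lie algebras, ribbon expansions, and Schur positivity}
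\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 05E10; Secondary 17B01, 05A15}
\keywords{free Lie algebra, compatible brackets, ribbon Schur functions, plethysm, formal group laws}

\begin{abstract}
In 2014, Gonz\'alez D'Le\'on expanded the character of the free Lie algebra with multiple compatible brackets in the elementary symmetric functions of the bracket variables. He conjectured that the coefficients $C_\lambda$ are Schur positive. We disprove this conjecture by showing that $C_\lambda$ fails to be Schur positive whenever $\lambda$ is not a hook.

We then prove that the conjecture becomes true once the symmetric group is allowed to permute equal exterior powers. This yields $\Sn_n$-modules with the dimensions that the conjecture predicts. The proof rewrites a plethystic functional equation in terms of ribbon Schur functions, following an idea of Gessel, Griffin and Tewari for labeled binary trees. As a further application, we show that the universal formal group law expands in elementary symmetric functions with ribbon-positive coefficients.
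\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The multilinear component of the free Lie algebra on $n$ generators is an $\Sn_n$-module of dimension $(n-1)!$ with a long history in algebraic combinatorics. We refer to \cite{Reu} for a thorough account. This article concerns its analogue for several brackets. A family of Lie brackets on a vector space is \emph{compatible} if all linear combinations of the brackets are again Lie brackets. For two compatible brackets, the multilinear component has dimension $n^{n-1}$, as shown by Dotsenko and Khoroshkin \cite{DK} and by Liu \cite{Liu}. Its refinement by the number of brackets of each kind counts labeled rooted trees by descents; see \cite{GW}.

Gonz\'alez D'Le\'on \cite{GD} treated any number of brackets. For a weak composition $\mu$ of $n-1$, let $\Lie(\mu)$ be the part of the multilinear component in which the $i$th bracket is used $\mu_i$ times. We record the brackets with variables $\bx=\{x_1,x_2,\dots\}$ and write Frobenius characteristics in variables $\by=\{y_1,y_2,\dots\}$. Set
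\begin{equation}
L=\sum_{n\ge1}L_n,\qquad L_n=\sum_{\mu}\ch\Lie(\mu)\,\bx^\mu .
\end{equation}
Throughout, $E_j=e_j(\bx)$, and symmetric functions written without an argument are in $\by$. The series $L$ is determined by the following functional equation.

\begin{theorem}[{\cite[Section 7]{GD}; see \cite{DK} for two brackets}]\label{thm:fe}
We have
\begin{equation}\label{eq:fe}
\sum_{n\ge1}(-1)^{n-1}h_{n-1}(\bx)\,e_n[L]=p_1,
\end{equation}
where the plethysm acts on both $\bx$ and $\by$.
\end{theorem}

\noindent This identity expresses the Koszul property of compatible Lie brackets \cite{Str}. If $V$ is the span of the brackets and $\mathfrak g$ is a free algebra, then the $n$th summand is, up to sign, the character of the term $S^{n-1}V\otimes\Lambda^n\mathfrak g$ of the Koszul complex.

Since $L_n$ is symmetric in $\bx$, there are unique symmetric functions $C_\lambda$ of degree $n$ in $\by$ such that
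\begin{equation}
L_n=\sum_{\lambda\vdash n-1}C_\lambda\,E_\lambda .
\end{equation}
Gonz\'alez D'Le\'on proved that the dimension $c_{n,\lambda}$ of the virtual module with characteristic $C_\lambda$ counts a family of labeled binary trees. He then proposed the following equivariant refinement, and suggested looking for $\Sn_n$-modules of dimension $c_{n,\lambda}$ that explain it.

\begin{conjecture}[{\cite[Conjecture 7.14]{GD}}]\label{conj}
Every $C_\lambda$ is Schur positive.
\end{conjecture}

The conjecture holds for $n\le4$. It also holds for $C_{(1^{n-1})}$, which is the characteristic of the classical Lie module, and for $C_{(n-1)}=e_n$. We know of no further work on it. Our first result shows that it fails for almost every partition.

\begin{theorem}\label{thm:false}
If $\lambda$ is not a hook, that is, if $\lambda_2\ge2$, then $C_\lambda$ is not Schur positive.
\end{theorem}

\noindent The smallest instance is $C_{22}=s_{32}-s_{311}+s_{221}+s_{2111}+s_{11111}$. Thus the conjecture is false for each $n\ge5$, and at most $n-1$ partitions of $n-1$ can satisfy it.

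The failure comes from plethysms such as $h_2[E_1]=E_1^2-E_2$, which are positive in the $E_j$ as characters but not as polynomials. This suggests keeping such plethysms unexpanded. Introduce a new alphabet $\bw_j$ for each $j\geq1$, and put $w_j=p_1(\bw_j)$. Let $\tL$ be the solution without constant term of
\begin{equation}\label{eq:tL}
\sum_{n\ge1}\psi_{n-1}\,e_n[\tL]=p_1,\qquad\text{where}\quad \sum_{m\ge0}\psi_mu^m=\frac1{1+w_1u+w_2u^2+\cdots}.
\end{equation}
The substitution $f(\bw_j)\mapsto f[E_j]$ turns \eqref{eq:tL} into \eqref{eq:fe}, so it sends $\tL$ to $L$. Our second result is a corrected form of Conjecture~\ref{conj}.

\begin{theorem}\label{thm:true}
The series $\tL$ is a nonnegative integer combination of the products $s_\nu(\by)\,s_{\nu^1}(\bw_1)\,s_{\nu^2}(\bw_2)\cdots$.
\end{theorem}

This gives modules of the predicted dimensions. Let $\Lie_V(n)$ be the multilinear component of the free algebra whose brackets span a finite-dimensional complex vector space $V$. It is a module for $\Sn_n\times GL(V)$ with character $L_n$. Let $A_\lambda=\prod_j\Sn_{m_j}$, where $m_j$ is the multiplicity of $j$ in $\lambda$. This group acts on $\Lambda^\lambda V=\Lambda^{\lambda_1}V\otimes\Lambda^{\lambda_2}V\otimes\cdots$ by permuting equal factors.

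\begin{corollary}\label{cor:modules}
For each $\lambda\vdash n-1$ there is an $(\Sn_n\times A_\lambda)$-module $\cD_\lambda$, free of rank $c_{n,\lambda}$ over $\mathbb C A_\lambda$, such that for every $V$,
\begin{equation}
\Lie_V(n)\cong\bigoplus_{\lambda\vdash n-1}\bigl(\cD_\lambda\otimes\Lambda^\lambda V\bigr)^{A_\lambda}.
\end{equation}
In particular, $\cD_\lambda^{A_\lambda}$ is an $\Sn_n$-module of dimension $c_{n,\lambda}$.
\end{corollary}

Our method comes from the work of Gessel, Griffin and Tewari \cite{GGT} on ascents and descents in labeled binary trees. Their generating function also satisfies a functional equation with signs. They remove the signs by viewing a tree as a path with pruned subtrees attached. Summing over the paths gives ribbon Schur functions, and the pruned subtrees are absorbed into the weights of the steps. We do the same for \eqref{eq:tL}. Two changes are needed: a run of length $j$ receives its own weight, and the letters of a path are themselves trees, so that the ribbons are composed plethystically. The resulting identity is Theorem~\ref{thm:ribbon}.

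The same ribbon series has a second use. Given $\phi(u)=1+\phi_1u+\phi_2u^2+\cdots$, let $f$ be the power series with $f'=\phi(f)$ and $f(0)=0$. The associated \emph{formal group law} is the symmetric function
\begin{equation}
F=f\bigl(f^{-1}(x_1)+f^{-1}(x_2)+\cdots\bigr).
\end{equation}
Taylor \cite{Tay1,Tay2} studied the positivity of $F$, both in terms of $\phi$ and through hypergraph colorings. He conjectured Schur positivity for a family of combinatorial examples, and Pawlowski \cite{Paw} proved this. For $\phi=(1+u)(1+tu)$, the function $F$ counts words with distinct adjacent letters by descents, and it is known to be $e$-positive \cite{SW}. We obtain the following generalization, for which we know no earlier proof.

\begin{theorem}\label{thm:fgl}
Let $\phi_j=e_j(\by)$ for all $j$. Then the coefficient of each $E_\lambda$ in $F$ is a nonnegative rational combination of ribbon Schur functions in $\by$. Consequently, $F$ is $e$-positive for every real series $\phi$ whose Toeplitz matrix $(\phi_{j-i})$ has nonnegative minors.
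\end{theorem}

\smallskip
\noindent\textbf{Outline of the article.}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:ribbon} we establish the ribbon functional equation and prove Theorem~\ref{thm:true}. Section~\ref{sec:modules} constructs the modules $\cD_\lambda$ and compares them with the $C_\lambda$. This comparison leads to the proof of Theorem~\ref{thm:false} in Section~\ref{sec:false}. Theorem~\ref{thm:fgl} is proved in Section~\ref{sec:fgl}. Section~\ref{sec:final} collects further consequences and open questions, and Appendix~\ref{app} tabulates small cases.

\section{Combinatorial preliminaries}\label{sec:prelim}

Background on symmetric functions and plethysm may be found in \cite{Mac,EC2}.

\subsection{Compositions and ribbons}
A composition $\alpha$ has size $|\alpha|$ and length $\ell(\alpha)$. We allow the empty composition, and we write $\alpha\cdot c$ for $\alpha$ with the part $c$ appended. We write $\beta\succcurlyeq\alpha$ if $\beta$ arises from $\alpha$ by adding together adjacent parts. The \emph{ribbon Schur function} $r_\alpha$ and its conjugate $\rho_\alpha=\omega r_\alpha$ are
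\begin{equation}\label{eq:ribbon}
r_\alpha=\sum_{\beta\succcurlyeq\alpha}(-1)^{\ell(\alpha)-\ell(\beta)}h_\beta,\qquad
\rho_\alpha=\sum_{\beta\succcurlyeq\alpha}(-1)^{\ell(\alpha)-\ell(\beta)}e_\beta .
\end{equation}
Both are skew Schur functions, and hence Schur positive. The function $\rho_\alpha$ enumerates the words whose maximal strictly increasing runs have lengths $\alpha_1,\alpha_2,\dots$. A product of two ribbon Schur functions is a sum of two ribbon Schur functions.

\subsection{Plethysm and positivity}
Let $\cR$ be the ring of series $\sum_{n\geq 0}f_n$, where $f_n$ is homogeneous of degree $n$ in $\by$ and is a finite rational combination of products of symmetric functions in $\by,\bx,\bw_1,\bw_2,\dots$. The \emph{order} $\ord f$ is the least $n$ with $f_n\neq0$. The plethysm $p_k[f]$ raises every variable in every alphabet to the $k$th power. We use the standard identities
\begin{equation}\label{eq:pleth}
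e_n[f+g]=\sum_{m=0}^ne_m[f]\,e_{n-m}[g],\qquad
\sum_{n\ge0}e_n[f]u^n=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}{k}p_k[f]u^k .
\end{equation}

Call $f\in\cR$ \emph{positive} if it is a nonnegative integer combination of products of Schur functions in the various alphabets. Equivalently, each $f_n$ is the character of a polynomial representation of a product of general linear groups. Sums and products of positive elements are therefore positive. Moreover, if $f$ is positive, then so is $\rho_\alpha[f]$.

\subsection{The series $\cL(Z;a)$}
Let $a=(a_1,a_2,\dots)$ be a sequence in $\cR$, and put $a_\alpha=a_{\alpha_1}a_{\alpha_2}\cdots$. Define
\begin{equation}\label{eq:psi}
a(u)=1+\sum_{j\ge1}a_ju^j,\qquad \frac1{a(u)}=\sum_{m\ge0}\psi_mu^m,\qquad\text{so that}\quad \psi_m=\sum_{|\alpha|=m}(-1)^{\ell(\alpha)}a_\alpha .
\end{equation}
For $Z\in\cR$ of order at least $1$, consider the equation
\begin{equation}\label{eq:general}
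\sum_{n\ge1}\psi_{n-1}\,e_n[\cL]=Z .
\end{equation}
It can be written as $\cL=Z-\sum_{n\ge2}\psi_{n-1}e_n[\cL]$, which determines $\cL$ degree by degree. Hence it has a unique solution $\cL(Z;a)$ of order at least $1$, and $\ord\cL(Z;a)\ge\ord Z$. In this notation,
\[
L=\cL(p_1;E_1,E_2,\dots)\qquad\text{and}\qquad \tL=\cL(p_1;w_1,w_2,\dots).
\]

\section{A ribbon functional equation}\label{sec:ribbon}

Fix $Z$ and $a$ as above. For $c\ge1$ and $k\ge0$, set
\begin{equation}\label{eq:Pi}
\Pi_c=\sum_\alpha a_\alpha\,\rho_{\alpha\cdot c}[Z],\qquad \chi_k=\sum_{m\ge0}\psi_{m+k}\,e_m[Z],
\end{equation}
where $\alpha$ runs over all compositions. Both sums converge in $\cR$. We have $\ord\Pi_c\ge c\ord Z$, and $\chi_0$ is invertible because $\chi_0-1$ has order at least $1$.

The series $\Pi_c$ enumerates words in the alphabet $Z$ whose last run has length $c$, where each earlier run of length $j$ has weight $a_j$. The following closed form is a version of Gessel's run theorem \cite{Ges}; see also \cite{CSV}. It plays the role that MacMahon's formula plays in \cite{GGT}.

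\begin{lemma}\label{lem:run}
For $c\ge1$, we have $\displaystyle\chi_0\,\Pi_c=\sum_{m\ge0}\psi_m\,e_{m+c}[Z]$.
\end{lemma}

\begin{proof}
Expand each $\rho_{\alpha\cdot c}$ by \eqref{eq:ribbon}. A coarsening of $\alpha\cdot c$ cuts $\alpha$ into nonempty consecutive pieces, followed by a possibly empty piece $\gamma$ that is merged with $c$. A piece $\beta$ of the first kind contributes $(-1)^{\ell(\beta)-1}a_\beta\,e_{|\beta|}[Z]$. By \eqref{eq:psi}, the sum of this over all nonempty $\beta$ is $1-\chi_0$. The last piece contributes $(-1)^{\ell(\gamma)}a_\gamma\,e_{|\gamma|+c}[Z]$, and the sum of this over all $\gamma$ is $\sum_m\psi_me_{m+c}[Z]$. Summing over the number of pieces of the first kind gives the factor $\sum_{i\geq 0}(1-\chi_0)^i=1/\chi_0$.
\end{proof}

We now remove the generators $Z$ from $\cL(Z;a)$. What remains is a series of the same form, whose generators and weights are built from ribbons.

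\begin{theorem}\label{thm:ribbon}
We have
\begin{equation}
\cL(Z;a)=Z+\cL(Z';a'),
\end{equation}
where
\begin{equation}\label{eq:prime}
Z'=\sum_{j\ge1}a_j\,\Pi_{j+1}\qquad\text{and}\qquad
a'(u)=\frac{a(u)}{1-\sum_{k,c\ge1}a_{k+c}\,\Pi_c\,u^k}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\cL(Z;a)=Z+M$. Expanding $e_n[Z+M]$ by \eqref{eq:pleth} turns \eqref{eq:general} into
\begin{equation}\label{eq:M}
\sum_{n\ge1}\chi_{n-1}\,e_n[M]=-\sum_{m\ge1}\psi_m\,e_{m+1}[Z].
\end{equation}
For $m\ge1$ we have $-\psi_m=\sum_{j=1}^ma_j\psi_{m-j}$. By Lemma~\ref{lem:run}, the right side of \eqref{eq:M} is therefore
\[
\sum_{j\ge1}a_j\sum_{m\ge0}\psi_m\,e_{m+j+1}[Z]=\chi_0Z'.
\]

Next let $\chi(u)=\sum_k\chi_ku^k$, and put $a_0=1$. For $k\ge1$ we have $\sum_{j=0}^{m+k}a_j\psi_{m+k-j}=0$. Hence the coefficient of $u^k$ in $a(u)\chi(u)$ is
\begin{align*}
\sum_{m\ge0}e_m[Z]\sum_{j=0}^ka_j\psi_{m+k-j}
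&=-\sum_{m\ge0}e_m[Z]\sum_{c=1}^{m}a_{k+c}\,\psi_{m-c}\\
&=-\chi_0\sum_{c\ge1}a_{k+c}\,\Pi_c ,
\end{align*}
again by Lemma~\ref{lem:run}. The constant term of $a(u)\chi(u)$ is $\chi_0$, so $\chi(u)/\chi_0=1/a'(u)$. Dividing \eqref{eq:M} by $\chi_0$ now gives the equation that defines $\cL(Z';a')$.
\end{proof}

\begin{corollary}\label{cor:pos}
If $Z$ and all $a_j$ are positive, then $\cL(Z;a)$ is positive.
\end{corollary}

\begin{proof}
Each $\Pi_c$ is positive by \eqref{eq:Pi}. Then $Z'$ is positive, and expanding the geometric series in \eqref{eq:prime} shows that each $a'_j$ is positive. Moreover, $\ord Z'\ge2\ord Z$. Applying Theorem~\ref{thm:ribbon} repeatedly gives
\begin{equation}\label{eq:layers}
\cL(Z;a)=Z+Z'+Z''+\cdots,
\end{equation}
since the remainder after $g$ steps has order at least $2^g$. Every summand is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
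Take $Z=p_1$ and $a_j=w_j$ in Corollary~\ref{cor:pos}.
\end{proof}

\begin{example}
In degree $4$, the term $Z'$ of \eqref{eq:layers} contributes $w_3\rho_4+w_1w_2(\rho_{22}+\rho_{13})+w_1^3\rho_{112}$. The term $Z''$ contributes $w_1e_2[w_1e_2]$. Thus the degree $4$ part of $\tL$ is
\begin{multline*}
w_3\,s_{1111}+w_1w_2\,(s_{22}+2s_{211})+w_1^3\,s_{31}\\
+w_1\,h_2(\bw_1)\,s_{211}+w_1\,e_2(\bw_1)\,(s_{22}+s_{1111}).
\end{multline*}
\end{example}

\begin{remark}
For a single bracket we have $a=(1,0,0,\dots)$. Then $a'=a$ and $Z'=\sum_{n\ge2}s_{(n-1,1)}[Z]$. In this case \eqref{eq:layers} is the classical decomposition of the free Lie algebra along its derived series; see \cite{Reu}. In another direction, take $Z=p_1$ and $a_j=s^{j-1}t$. Then $\sum_cs^{c-1}\omega\Pi_c$ is the series of words by ascents and descents that underlies \cite[Theorem 1.3]{GGT}.
\end{remark}

\section{The modules $\cD_\lambda$}\label{sec:modules}

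Give $\bw_j$ degree $j$. By induction from \eqref{eq:tL}, the part of $\tL$ of degree $n$ in $\by$ has degree $n-1$ in the alphabets $\bw_j$. For $\lambda\vdash n-1$, consider its component of ordinary degree $m_j$ in $\bw_j$ for every $j$. By Theorem~\ref{thm:true}, this component is the Frobenius characteristic of an $(\Sn_n\times A_\lambda)$-module. We define $\cD_\lambda$ to be this module, and we let $D_\lambda$ be the characteristic of the $\Sn_n$-module $\cD_\lambda^{A_\lambda}$. Thus, if each $\bw_j$ consists of a single variable $t_j$, then $\tL=\sum_\lambda D_\lambda t_\lambda$.

To compare $C_\lambda$ with $D_\lambda$, let $\sigma$ be the specialization of $\by$ given by
\[
\sigma(p_1)=s+v,\qquad \sigma(p_k)=s^k\quad(k\ge2).
\]
For $f$ homogeneous of degree $n$ in $\by$, we have
\begin{equation}\label{eq:sigma}
\sigma(f)=\sum_{d=0}^n\langle f,h_dh_1^{n-d}\rangle\,\frac{s^dv^{n-d}}{(n-d)!}.
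\end{equation}

\begin{lemma}\label{lem:sigma}
Suppose that the $a_j$ do not involve $\by$. Let $\cL=\cL(p_1;a)$ and $T=\sigma(\cL)-s$. Then
\begin{equation}\label{eq:sigmae}
\sigma(e_m[\cL])=\frac{T^m}{m!}+s\,\frac{T^{m-1}}{(m-1)!}\qquad(m\ge1),
\end{equation}
and $T$ is the unique series in $s$ and $v$ without constant term that satisfies
\begin{equation}\label{eq:T}
T=v-\sum_{m\ge1}\psi_m\left(\frac{T^{m+1}}{(m+1)!}+s\,\frac{T^m}{m!}\right).
\end{equation}
\end{lemma}

\begin{proof}
If $\by$ consists of the single variable $s$, then $\cL=s$, because $e_n[s]=0$ for $n\geq2$. For $k\ge2$, the series $p_k[\cL]$ does not involve $p_1$. On such series, $\sigma$ agrees with evaluation at $\by=\{s\}$. Hence $\sigma(p_k[\cL])=s^k$ for $k\geq2$. By \eqref{eq:pleth}, we obtain $\sum_m\sigma(e_m[\cL])u^m=(1+su)e^{uT}$, which is \eqref{eq:sigmae}. Substituting into \eqref{eq:general} gives \eqref{eq:T}, and this determines $T$ degree by degree.
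\end{proof}

The point is that \eqref{eq:T} contains no plethysm. So $T$ is given by one universal series in $s$, $v$ and the $a_j$. Define the \emph{excess} of a monomial $a_\lambda s^dv^i$ to be $d-\ell(\lambda)$. Excess is additive under multiplication. For $m\ge1$, all terms of $\psi_m$ have excess at most $-1$, and the only one of excess $-1$ is $-a_m$. By induction from \eqref{eq:T}, all terms of $T$ have excess at most $0$, and the part $T_0$ of excess $0$ satisfies
\begin{equation}\label{eq:T0}
T_0=v+\sum_{m\ge1}s\,a_m\,\frac{T_0^m}{m!}.
\end{equation}
In particular, $T_0$ has nonnegative coefficients and contains the term $v$.

\begin{proposition}\label{prop:compare}
Let $n\ge2$, $\lambda\vdash n-1$ and $0\le d\le n$. Then
\[
\langle C_\lambda,h_dh_1^{n-d}\rangle=\langle D_\lambda,h_dh_1^{n-d}\rangle\ge0,
\]
and both sides vanish if $d>\ell(\lambda)$.
\end{proposition}

\begin{proof}
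Apply Lemma~\ref{lem:sigma} with $a_j=E_j$ and with $a_j=t_j$. By \eqref{eq:sigma}, both sides equal $(n-d)!$ times the coefficient of $a_\lambda s^dv^{n-d}$ in $T$. This coefficient is zero when the excess is positive. The inequality holds because $D_\lambda$ is Schur positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modules}]
By Schur--Weyl duality, the character of $(\cD_\lambda\otimes\Lambda^\lambda V)^{A_\lambda}$ is obtained from the characteristic of $\cD_\lambda$ by the substitution $f(\bw_j)\mapsto f[E_j]$. This substitution sends $\tL$ to $L$, which proves the isomorphism.

For freeness, set $s=0$ in Lemma~\ref{lem:sigma}, first with $a_j=E_j$ and then with $a_j=w_j$. The first choice shows that the coefficient of $v^n/n!$ in $T$ is $\sum_\lambda c_{n,\lambda}a_\lambda$. The second then shows that $\cD_\lambda$, restricted to $A_\lambda$, has characteristic $c_{n,\lambda}\prod_jp_1(\bw_j)^{m_j}$. This is $c_{n,\lambda}$ times the characteristic of the regular representation.
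\end{proof}

\section{Proof of Theorem~\ref{thm:false}}\label{sec:false}

In this section $a_j=E_j$, so that $\psi_m=(-1)^mh_m(\bx)$. We proceed in three steps.
\begin{enumerate}
\item We compute $C_\lambda$ when $\lambda$ has two parts. This exhibits the smallest counterexample.
\item We use Proposition~\ref{prop:compare} to reduce the theorem to finding a term of positive excess in a certain derivative of $L$.
\item We find such a term. There are two cases, according to whether the parts of $\lambda$ that exceed $1$ are all equal.
\end{enumerate}

\subsection{Partitions with two parts}
The general proof does not depend on the following computation.

\begin{proposition}\label{prop:two}
The part of $L$ that is quadratic in the $E_j$ equals
\[
\sum_{b,c\ge1}E_cE_b\Bigl(\,\sum_{k\mid b}(-1)^{(k-1)(b/k+1)}\,e_{c+1-k}\;p_k[e_{b/k+1}]-e_{b+c+1}\Bigr),
\]
where $e_i=0$ for $i<0$.
\end{proposition}

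\begin{proof}
Let $I$ be the ideal of series with no constant term in $\bx$. It is preserved by each $p_k[\,\cdot\,]$. We have
\[
L=p_1-\sum_{m\ge1}\psi_m\,e_{m+1}[L],\qquad -\psi_m\equiv E_m-\sum_{b+c=m}E_cE_b\pmod{I^3}.
\]
Hence $L\equiv p_1+\sum_jE_je_{j+1}$ modulo $I^2$. Modulo $I^2$ we also have $e_k[f]\equiv(-1)^{k-1}p_k[f]/k$ for $f\in I$, and $p_k[E_j]\equiv(-1)^{(k-1)j}kE_{jk}$. Therefore
\[
e_{c+1}[L]\equiv e_{c+1}+\sum_{j,k\ge1}(-1)^{(k-1)(j+1)}E_{jk}\,e_{c+1-k}\,p_k[e_{j+1}]\pmod{I^2}.
\]
Substitute this into the equation for $L$ and put $b=jk$.
\end{proof}

\begin{example}\label{ex:22}
Since $p_2[e_2]=s_{22}-s_{211}+s_{1111}$, Proposition~\ref{prop:two} gives
\[
C_{22}=e_2e_3+e_1\,p_2[e_2]-e_5=s_{32}-s_{311}+s_{221}+s_{2111}+s_{11111}.
\]
The negative term has first row of length $3>\ell(\lambda)$. Its contribution to $\langle C_{22},h_3h_1^2\rangle$ cancels that of $s_{32}$, as Proposition~\ref{prop:compare} requires.
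\end{example}

\subsection{A criterion}
Write $\partial_k$ for the derivative with respect to $p_k(\by)$, and set
\[
G_k=\sigma(\partial_kL),\qquad g_k=G_k\big|_{v=0}.
\]
Thus $g_k$ is the value of $\partial_kL$ at $\by=\{s\}$.

\begin{lemma}\label{lem:criterion}
Let $\lambda$ be nonempty. If some $G_k$ contains a monomial $E_\lambda s^dv^i$ of positive excess, then $C_\lambda$ is not Schur positive.
\end{lemma}

\begin{proof}
Suppose that $C_\lambda$ is Schur positive, and let $d>\ell(\lambda)$. Then $h_d^\perp C_\lambda$ is Schur positive. It has dimension $0$ by Proposition~\ref{prop:compare}, so it is zero. The substitution $p_j\mapsto p_j+s^j$ sends $C_\lambda$ to $\sum_ds^dh_d^\perp C_\lambda$, which therefore has degree at most $\ell(\lambda)$ in $s$. Apply $\partial_k$, and then set $p_1=v$ and $p_j=0$ for $j\ge2$. We find that $\sigma(\partial_kC_\lambda)$ has degree at most $\ell(\lambda)$ in $s$.
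\end{proof}

We now derive a recursion for $G_k$. By \eqref{eq:pleth},
\[
\partial_k\,e_n[L]=\sum_{i\mid k}\frac{(-1)^{i-1}}{i}\,e_{n-i}[L]\;p_i[\partial_{k/i}L].
\]
Let $\pi_i$ be the ring homomorphism that raises $s$ and every $x_j$ to the $i$th power. For $i\ge2$ we have $\sigma(p_i[\partial_{k/i}L])=\pi_i(g_{k/i})$, since $p_i[\partial_{k/i}L]$ does not involve $p_1(\by)$. Put
\[
X_k=\sum_{m\ge0}\psi_{m+k}\,\sigma(e_m[L]).
\]
Differentiating \eqref{eq:fe} and applying $\sigma$ gives $X_0G_1=1$ and
\begin{equation}\label{eq:G}
G_k=\sum_{i\mid k,\ i\ge2}\frac{(-1)^{i}}{i}\,\frac{X_{i-1}}{X_0}\,\pi_i(g_{k/i})\qquad(k\ge2).
\end{equation}
At $v=0$ we have $T=0$, so $X_k$ becomes $\psi_k+s\psi_{k+1}$. Hence
\begin{equation}\label{eq:g}
g_1=\frac1{1-E_1s},\qquad \sum_{j\mid k}\frac{(-1)^{j-1}}{j}\,(\psi_{j-1}+s\psi_j)\,\pi_j(g_{k/j})=0\quad(k\ge2).
\end{equation}

\begin{lemma}\label{lem:shape}
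Let $i$ divide $b$. Then $\pi_i(g_{b/i})$ involves only $s$ and $E_1,\dots,E_b$. Each of its monomials $E_\mu s^d$ satisfies $d=|\mu|-b+i$.
\end{lemma}

\begin{proof}
By induction from \eqref{eq:g}, the coefficients of $g_k$ are polynomials in $p_1(\bx),\dots,p_k(\bx)$. So those of $\pi_i(g_{b/i})$ are polynomials in $p_1(\bx),\dots,p_b(\bx)$, and hence in $E_1,\dots,E_b$. Since $L_n$ has degree $n-1$ in $\bx$, the coefficient of $s^d$ in $g_k$ has degree $d+k-1$ in $\bx$. Applying $\pi_i$ with $k=b/i$ gives the second claim.
\end{proof}

For the rest of the section, $\lambda$ is not a hook. Let $b$ be its smallest part greater than $1$, let $m$ be the multiplicity of $b$, and let $r$ be the multiplicity of $1$. Let $\nu$ consist of the parts greater than $b$. Then either $\nu$ is nonempty or $m\ge2$. We will apply Lemma~\ref{lem:criterion} with $k=b$. By Newton's identities,
\begin{equation}\label{eq:newton}
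p_j(\bx)\equiv E_1^j\quad(j<b),\qquad p_b(\bx)\equiv E_1^b+(-1)^{b-1}bE_b
\end{equation}
modulo $E_2,\dots,E_{b-1}$. None of these variables divides $E_\lambda$.

\subsection{The case in which $\nu$ is nonempty}

\begin{lemma}\label{lem:case1}
If $\nu$ is nonempty, then $G_b$ contains a monomial $E_\lambda s^dv^i$ of excess $m(b-1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigmae}, all terms of $X_k$ have excess at most $0$. The part of excess $0$ is
\[
\delta_{k,0}-\sum_{j\ge1}s\,E_{j+k}\,\frac{T_0^{j-1}}{(j-1)!}.
\]
Hence all terms of $X_{i-1}/X_0$ have excess at most $0$, and the part of $-X_{b-1}/X_0$ of excess $0$ is
\[
N=\Bigl(\sum_{j\ge b}s\,E_j\frac{T_0^{j-b}}{(j-b)!}\Bigr)\Big/\Bigl(1-\sum_{j\ge1}s\,E_j\frac{T_0^{j-1}}{(j-1)!}\Bigr).
\]
By \eqref{eq:T0}, the series $N$ has nonnegative coefficients. It contains a monomial whose $\bx$-part is $E_\nu E_1^r$: take one part of $\nu$ from the numerator and all other parts from the geometric series.

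Now consider the terms of \eqref{eq:G}, with $k=b$, whose $\bx$-part is $E_\lambda$. By Lemma~\ref{lem:shape}, the factor $\pi_i(g_{b/i})$ contributes a monomial with $\bx$-part $E_b^{m'}E_1^{r'}$, where $m'\le m$. This monomial has excess $m'(b-1)-(b-i)$. So the total excess equals $m(b-1)$ exactly when $i=b$, $m'=m$, and the other factor has excess $0$.

We have $\pi_b(g_1)=1/(1-p_b(\bx)s^b)$. By \eqref{eq:newton}, its coefficient of $E_b^m$, modulo $E_2,\dots,E_{b-1}$, is
\[
\frac{(-1)^{m(b-1)}\,b^m\,s^{bm}}{(1-E_1^bs^b)^{m+1}}.
\]
All nonzero coefficients of this series have the same sign, and the one with $r'=0$ is nonzero. Thus the contributions of excess $m(b-1)$ do not cancel, and at least one of them is nonzero.
\end{proof}

\subsection{The case in which $\nu$ is empty}

\begin{lemma}\label{lem:case2}
For $m\ge1$ and $r\ge0$, the coefficient of $E_b^mE_1^r\,s^{b(m-1)+r+1}$ in $g_b$ is
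\[
(-1)^{m(b-1)}\,b^{m-2}\binom{m+\lfloor r/b\rfloor}{m}\prod_{p\mid\gcd(b,\,r+1)}(1-p),
\]
where $p$ runs over primes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shape}, no information is lost in setting $s=1$. Also set $E_2=\dots=E_{b-1}=0$, and write $\xi=E_1$ and $\eta=(-1)^{b-1}E_b$. For $i\mid b$, let $\theta_i$ be the resulting value of $\pi_i(g_{b/i})$. By \eqref{eq:newton}, we have $\theta_b=1/(1-\xi^b-b\eta)$.

Let $b=ik$ with $k\ge2$. The function $\pi_i(\psi_j)$ is a polynomial in $p_i(\bx),p_{2i}(\bx),\dots,p_{ij}(\bx)$, and the coefficient of $p_k$ in $h_k$ is $1/k$. So \eqref{eq:newton} gives
\[
\pi_i(\psi_j)=(-\xi^i)^j\quad(j<k),\qquad \pi_i(\psi_k)=(-1)^k(\xi^b+i\eta).
\]
Applying $\pi_i$ to \eqref{eq:g} therefore yields
\[
(1-\xi^i)\sum_{j\mid k}\frac{\xi^{i(j-1)}}{j}\,\theta_{ij}=\frac{i\eta}{k}\,\theta_b .
\]
Multiplying by $\xi^i/(i(1-\xi^i))$, we obtain
\begin{equation}\label{eq:mobius}
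\sum_{j\mid (b/i)}\frac{\xi^{ij}\,\theta_{ij}}{ij}=\frac{\eta\,\theta_b}{b}\cdot\frac{i\,\xi^i}{1-\xi^i}
\end{equation}
for every proper divisor $i$ of $b$. Since $b\eta\theta_b/(1-\xi^b)=\theta_b-1/(1-\xi^b)$, equation \eqref{eq:mobius} also holds for $i=b$, up to a term that does not involve $\eta$.

Let $\mu$ denote the M\"obius function. The coefficient of $\eta^m$ in $\eta\theta_b/b$ is $b^{m-2}(1-\xi^b)^{-m}$. By M\"obius inversion, the coefficient of $\eta^m$ in $\xi\theta_1$ is
\[
\frac{b^{m-2}}{(1-\xi^b)^m}\sum_{i\mid b}\frac{\mu(i)\,i\,\xi^i}{1-\xi^i}
=\frac{b^{m-2}}{(1-\xi^b)^m}\sum_{q\ge1}\xi^q\prod_{p\mid\gcd(b,q)}(1-p).
\]
Only those $q$ with $q\equiv r+1\pmod b$ contribute to the coefficient of $\xi^{r+1}$, and for these we have $\gcd(b,q)=\gcd(b,r+1)$. The lemma now follows from
\[
\sum_{j=0}^{\lfloor r/b\rfloor}\binom{m-1+j}{j}=\binom{m+\lfloor r/b\rfloor}{m}.\qedhere
\]
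\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
If $\nu$ is nonempty, combine Lemmas~\ref{lem:criterion} and~\ref{lem:case1}. Otherwise $\lambda=(b^m,1^r)$ with $m\ge2$. The coefficient in Lemma~\ref{lem:case2} is nonzero, and its monomial has excess $(m-1)(b-1)>0$. So Lemma~\ref{lem:criterion} applies in this case as well.
\end{proof}

\section{Formal group laws and $e$-positivity}\label{sec:fgl}

We return to the ribbon series of Section~\ref{sec:ribbon}. Take $Z=p_1$ and $a_j=E_j$ in Lemma~\ref{lem:run}, and apply $\omega$ in $\by$. This gives
\begin{equation}\label{eq:runh}
\frac{\sum_{m\geq0}\psi_m\,h_{m+c}}{\sum_{m\geq0}\psi_m\,h_m}=\sum_\alpha E_\alpha\,r_{\alpha\cdot c}\qquad(c\geq 1).
\end{equation}
The next proposition shows that these series govern the dependence of $F$ on the $E_j$.

\begin{proposition}\label{prop:flow}
Let $\phi_j=e_j(\by)$ for all $j$, and regard $F$ as a power series in $E_1,E_2,\dots$. Then for $c\ge1$,
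\begin{equation}\label{eq:flow}
\frac{\partial F}{\partial E_{c+1}}=\Bigl(\sum_\alpha E_\alpha\,r_{\alpha\cdot c}\Bigr)\frac{\partial F}{\partial E_1}.
\end{equation}
\end{proposition}

\begin{proof}
The derivative of $f^{-1}(u)$ is $1/\phi(u)=\sum_k(-1)^kh_ku^k$. Hence $F=f(S)$, where
\[
S=\sum_{k\ge1}h_{k-1}\,\frac{(-1)^{k-1}p_k(\bx)}{k}=\sum_{k\ge1}h_{k-1}\,[u^k]\log(1+E_1u+E_2u^2+\cdots).
\]
It follows that $\partial S/\partial E_{c+1}=\sum_m\psi_mh_{m+c}$ for all $c\ge0$. The chain rule and \eqref{eq:runh} give \eqref{eq:flow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fgl}]
Let $F_\lambda$ be the coefficient of $E_\lambda$ in $F$. We use induction on $|\lambda|$, and we regard $1$ as the ribbon Schur function of the empty composition. If $\bx$ consists of a single variable, then $F=x_1$. Thus $F_{(1)}=1$ and $F_{(1^n)}=0$ for $n\ge2$.

Suppose now that $\lambda$ has a part $c+1\ge2$. Compare the coefficients of $E_\lambda/E_{c+1}$ in \eqref{eq:flow}. On the left we obtain a positive integer multiple of $F_\lambda$. On the right we obtain a nonnegative integer combination of products $r_{\alpha\cdot c}F_\mu$ with $|\mu|\le|\lambda|-c$. A product of ribbon Schur functions is a sum of ribbon Schur functions, so the first claim follows.

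By the dual Jacobi--Trudi identity, each ribbon Schur function is a minor of the matrix $(e_{j-i})$. Specializing $e_j$ to $\phi_j$ proves the second claim.
\end{proof}

\begin{example}
Equation \eqref{eq:flow} gives $F_{(2)}=r_1$ and $F_{(2,1)}=r_{11}$. It then gives
\[
2F_{(2,2)}=r_{21}+r_1r_{11}=r_{21}+r_{12}+r_{111}.
\]
So the coefficients need not be integers.
\end{example}

\section{Final remarks}\label{sec:final}

\begin{enumerate}
\item We have not determined which hooks $\lambda$ give a Schur positive $C_\lambda$. Both behaviors occur. For $c\ge2$, Proposition~\ref{prop:two} and the identity $p_2[h_j]=\sum_{i=0}^j(-1)^is_{(2j-i,i)}$ give
\[
\omega C_{(c,1)}=2s_{(c+1,1)}+s_{(c,2)}+
\begin{cases}\sum_{i=0}^{c/2+1}(-1)^is_{(c+2-i,i)}&\text{if $c$ is even,}\\ 0&\text{if $c$ is odd.}\end{cases}
\]
Hence $C_{(c,1)}$ is Schur positive if and only if $c$ is odd or $c=2$.

\item For two brackets, put $\bx=\{1,t\}$. Then
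\[
\sum_{i}\ch\Lie(n-1-i,i)\,t^i=\sum_jC_{(2^j,1^{n-1-2j})}\,t^j(1+t)^{n-1-2j}.
\]
The dimensions of the coefficients on the right are nonnegative, so the corresponding polynomial of dimensions is $\gamma$-nonnegative. By Theorem~\ref{thm:false}, none of the coefficients with $2\le j\le (n-1)/2$ is Schur positive. This contrasts with the $\gamma$-expansion of \cite{GGT}, whose coefficients are Schur positive.

\item Corollary~\ref{cor:pos} applies to other plethystic inverses. Let $R$ be a set of positive integers that contains $1$ and $2$, and suppose that every odd $n\ge3$ in $R$ has both $n-1$ and $n+1$ in $R$. Engbers, Galvin and Smyth \cite{EGS} showed that the compositional inverse of $\sum_{n\in R}u^n/n!$ has alternating coefficients. Splitting $R$ into maximal intervals shows that
\[
(1+u)\sum_{n\in R}(-u)^{n-1}=1-P(u),
\]
where $P$ has nonnegative integer coefficients and no constant term. Take $a(u)=(1+u)/(1-P(u))$ in Corollary~\ref{cor:pos}. We conclude that the solution of $\sum_{n\in R}(-1)^{n-1}e_n[\cL]=p_1$ is Schur positive, which is an equivariant form of their sign result.

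\item The modules $\cD_\lambda$ are defined here through their characters. It would be interesting to realize the decomposition \eqref{eq:layers} by an explicit filtration of the free multibracketed Lie algebra, extending the derived series.
\end{enumerate}

\appendix
\section{The values of $C_\lambda$ and $D_\lambda$ for small $n$}\label{app}

A dash in the last column means that $D_\lambda=C_\lambda$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|r|l|l}
\hline
$n$ & $\lambda$ & $c_{n,\lambda}$ & $C_\lambda$ & $D_\lambda$\\
\hline
$2$ & $1$ & $1$ & $s_{11}$ & --\\
\hline
$3$ & $2$ & $1$ & $s_{111}$ & --\\
 & $11$ & $2$ & $s_{21}$ & --\\
\hline
$4$ & $3$ & $1$ & $s_{1111}$ & --\\
 & $21$ & $8$ & $2s_{22}+s_{211}+s_{1111}$ & $s_{22}+2s_{211}$\\
 & $111$ & $6$ & $s_{31}+s_{211}$ & --\\
\hline
$5$ & $4$ & $1$ & $s_{11111}$ & --\\
 & $31$ & $13$ & $s_{221}+2s_{2111}$ & --\\
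 & $22$ & $9$ & $s_{32}-s_{311}+s_{221}+s_{2111}+s_{11111}$ & $s_{221}+s_{2111}$\\
 & $211$ & $58$ & $2s_{32}+4s_{311}+3s_{221}+2s_{2111}+s_{11111}$ & --\\
 & $1111$ & $24$ & $s_{41}+s_{32}+s_{311}+s_{221}+s_{2111}$ & --\\
\hline
\end{tabular}
\end{center}

\end{document}
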